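\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\textsc{f}}

\title[A coin-tossing proof of disorder irrelevance]{A coin-tossing proof of disorder irrelevance for pinning models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak disorder changes neither the critical point nor the critical exponent of a pinning model whose return exponent $\alpha$ lies in $(0,1/2)$, or equals $1/2$ under the usual summability condition. The environment is replaced, one site at a time, by coin tosses, and H\"older's inequality does the rest. The resulting bound holds for every system size and determines the quenched free energy up to a constant factor.
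\\
\textit{Mathematics Subject Classification: 82B44, 60K37, 60K05}\\
\textit{Keywords: Pinning Models, Harris Criterion, Irrelevant Disorder, Reverse Hypercontractivity}
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A pinning model describes a directed polymer that collects a random energy at each contact with a line. The contact times form a renewal process $\tau=\{0=\tau_0<\tau_1<\dots\}$, possibly terminating, with law $\bP$. We assume that
\begin{equation}\label{regvar}
K(n):=\bP(\tau_1=n)=\frac{L(n)}{n^{1+\alpha}},\qquad n\ge 1,
\end{equation}
where $\alpha>0$ and $L$ is positive and slowly varying. The environment $(\go_n)_{n\ge1}$, with law $\bbP$, is an i.i.d.\ sequence with mean zero, variance one, and $\gl(\gb):=\log\bbE[e^{\gb\go_1}]<\infty$ for $\gb\ge0$. For $\gb\ge 0$ and $h\in\R$, the partition function and the quenched free energy are
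\begin{equation}
Z_N^{\gb,h,\go}:=\bE\Big[\prod_{n\in\tau\cap[1,N]}e^{h+\gb\go_n}\Big],
\qquad
\tf^q(\gb,h):=\lim_{N\to\infty}\frac1N\,\bbE\log Z_N^{\gb,h,\go}
\end{equation}
(see \cite[Chapter 4]{Book} for the existence of the limit). The polymer is localized above the critical point $h_c(\gb):=\inf\{h:\tf^q(\gb,h)>0\}$.

\medskip

When $\gb=0$ we write $Z_N^h$, $\tf(h)$ and $h_c$. This homogeneous model is explicitly solvable \cite[Theorem 2.1]{Book}: one has $h_c=-\log\bP(\tau_1<\infty)$, $\tf(h)=0$ for $h\le h_c$, and, if $\alpha\in(0,1)$,
\begin{equation}\label{pure}
\tf(h_c+u)=u^{1/\alpha}\,\widehat L(1/u),\qquad u>0,
\end{equation}
with $\widehat L$ positive and slowly varying. Since $\bbE Z_N^{\gb,h,\go}=Z_N^{h+\gl(\gb)}$, the annealed critical point is $h_c^a(\gb):=h_c-\gl(\gb)$, and Jensen's inequality gives
\begin{equation}\label{annealed}
\tf^q(\gb,h_c^a(\gb)+u)\le \tf(h_c+u).
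\end{equation}

\medskip

For $\alpha<1/2$, the Harris criterion \cite{Harris} predicts that weak disorder leaves the critical behavior unchanged. In a Gaussian environment this was proved by Alexander \cite{Ken}, then by Toninelli \cite{Ton} using interpolation and replica coupling; finer asymptotics are in \cite{GT}. Lacoin \cite{Lac} treated general environments, using the martingale limit of the partition function at $h_c^a(\gb)$. His argument was later freed from martingale theory, see \cite[Section 4.2]{SF}, \cite{BL} and \cite[Section 3]{LS}. In this line of proof one shows that the critical polymer measure has many contacts with positive probability. One then inserts this information into a finite-volume criterion, at a length chosen to absorb a logarithmic boundary cost. The equality of critical points also follows from a quenched large deviation principle \cite{CdH}.

\medskip

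Here we compare the quenched and homogeneous partition functions directly, for every $N$. The argument needs no polymer measure, no count of contacts, no finite-volume criterion and no choice of scale, and it uses neither the stable limit theorem nor the local renewal theorem. It yields the main result of \cite{Lac} in a sharper form.

\begin{theorem}\label{main}
Assume that $\alpha\in(0,1/2)$, or that $\alpha=1/2$ and $\sum_{n\ge1}n^{-1}L(n)^{-2}<\infty$. There exists $\gb_0>0$ such that, for all $\gb\in[0,\gb_0]$ and $u\in\R$,
\begin{equation}\label{sandwich}
3\,\tf(h_c+u/3)\ \le\ \tf^q(\gb,h_c^a(\gb)+u)\ \le\ \tf(h_c+u).
\end{equation}
In particular $h_c(\gb)=h_c^a(\gb)$ and
\begin{equation}\label{exponent}
\lim_{h\to h_c^a(\gb)^+}\frac{\log\tf^q(\gb,h)}{\log(h-h_c^a(\gb))}=\frac1\alpha .
\end{equation}
\end{theorem}

\begin{rem}\rm
By \eqref{pure}, the ratio of the two outer terms in \eqref{sandwich} tends to $3^{1-1/\alpha}$ as $u\to0^+$, so no logarithmic factor is lost. Section \ref{ltwo}, which is not needed for the theorem, shows that the method also covers the explicit range of $\gb$ found in \cite{Lac}.
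\end{rem}

The proof rests on one inequality. Set
\begin{equation}
\xi_n:=e^{\gb\go_n-\gl(\gb)},\qquad
\sigma^2:=\mathrm{Var}(\xi_1)=e^{\gl(2\gb)-2\gl(\gb)}-1,\qquad
\gep:=\sqrt{2\sigma^2+4\gl(\gb)} .
\end{equation}
Then $\bbE\xi_1=1$, and $\gep\to0$ as $\gb\to0$. Let $(\zeta_n)_{n\ge 1}$ be independent coin tosses, equal to $1+\gep$ or $1-\gep$ with probability $1/2$ each. We take them independent of $\go$ and keep the symbol $\bbE$ for the joint expectation. Call a polynomial $f$ in $x_1,\dots,x_N$ \emph{admissible} if it has degree at most one in each variable, its coefficients are non-negative, and $f(0)>0$.

\begin{proposition}\label{compare}
If $\gep\le1$, then every admissible polynomial $f$ satisfies
\begin{equation}
\bbE\log f(\xi)\ \ge\ 2\log\bbE\sqrt{f(\zeta)} .
\end{equation}
\end{proposition}

The assumption on $\alpha$ and $L$ enters through the following known fact. It is usually deduced from Doney's local renewal theorem \cite{Doney}; we give a direct proof in Section \ref{fourier}.

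\begin{lemma}\label{transience}
If $\tau$ is recurrent and the assumption of Theorem \ref{main} holds, then
\[
\chi:=\sum_{n\ge1}\bP(n\in\tau)^2<\infty .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\tau$ is recurrent, so that $h_c=0$. Choose $\gb_0>0$ such that $\gep^2\le 1/(1+\chi)$ for all $\gb\le\gb_0$. Fix $N$ and consider
\[
f_u(x):=\bE\Big[\prod_{n\in\tau\cap[1,N]}e^{u}x_n\Big].
\]
This polynomial is admissible, since $f_u(0)=\bP(\tau_1>N)>0$. Moreover $f_u(\xi)=Z_N^{\gb,u-\gl(\gb),\go}$ and $\bbE f_u(\zeta)=Z_N^u$. H\"older's inequality, first under $\bE$ and then under $\bbE$, gives
\begin{equation}\label{holder}
Z_N^{u/3}=\bbE f_{u/3}(\zeta)
\le\bbE\big[f_u(\zeta)^{1/3}f_0(\zeta)^{2/3}\big]
\le\Big(\bbE\sqrt{f_u(\zeta)}\Big)^{2/3}\Big(\bbE\big[f_0(\zeta)^2\big]\Big)^{1/3}.
\end{equation}
To bound the last factor, write $\zeta_n=1+(\zeta_n-1)$ and expand:
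\[
f_0(\zeta)=\sum_{A\subset\{1,\dots,N\}}\bP(A\subset\tau)\prod_{n\in A}(\zeta_n-1).
\]
The terms are orthogonal. For $0=n_0<n_1<\dots<n_k$ the renewal property gives $\bP(\{n_1,\dots,n_k\}\subset\tau)=\prod_{i=1}^k\bP(n_i-n_{i-1}\in\tau)$. Hence
\begin{equation}\label{second}
\bbE\big[f_0(\zeta)^2\big]=\sum_{A}\gep^{2|A|}\,\bP(A\subset\tau)^2\le\sum_{k\ge0}(\gep^2\chi)^k\le 1+\chi .
\end{equation}
Proposition \ref{compare}, \eqref{holder} and \eqref{second} combine into
\begin{equation}\label{finite}
\bbE\log Z_N^{\gb,u-\gl(\gb),\go}\ \ge\ 3\log Z_N^{u/3}-\log(1+\chi).
\end{equation}
Dividing by $N$ and letting $N\to\infty$ gives the lower bound in \eqref{sandwich}. The upper bound is \eqref{annealed}. Both bounds vanish for $u\le 0$ and equal $u^{1/\alpha+o(1)}$ as $u\to0^+$, by \eqref{pure}. This proves $h_c(\gb)=h_c^a(\gb)$ and \eqref{exponent}.

The terminating case follows by the usual shift of $h$. Let $\widetilde\bP$ and $\widetilde Z$ refer to the recurrent renewal with law $\widetilde K:=e^{h_c}K$. For a given set of contacts in $[1,N]$, the weights in $Z_N^{\gb,h,\go}$ and $\widetilde Z_N^{\gb,h-h_c,\go}$ differ only through the last, incomplete excursion. Their ratio is $\bP(\tau_1>m)/\widetilde\bP(\tau_1>m)$ for some $m\le N$, which lies between $1$ and $1/\widetilde K(N+1)=e^{o(N)}$. So the two free energies coincide.
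\end{proof}

\begin{rem}\rm
Proposition \ref{compare} is a variant of the reverse hypercontractive inequalities of Borell \cite{Borell} and Mossel, Oleszkiewicz and Sen \cite{MOS}, and the induction that proves it is the standard tensorization argument of that theory. Among proofs of irrelevance, the closest to ours is Toninelli's \cite{Ton}. It also avoids a choice of scale, and it uses H\"older's inequality to separate the pinning reward from the overlap of two replicas, but it relies on Gaussian integration by parts and a differential inequality for coupled replicas. In the Gaussian case, Chen's convexity theorem \cite{Chen} gives another way to bound $\bbE\log Z$ from below by positive moments; see \cite[Proposition 2.4]{CNZ} for a recent use of that theorem for directed polymers. The second moment computation \eqref{second} is classical. What we add is the comparison with coin tosses and its combination with \eqref{holder}.
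\end{rem}

\section{Proofs}

\subsection{Proof of Proposition \ref{compare}}\label{tensor}

Put $p=1/2$. We prove by induction on $N$ that
\begin{equation}\label{claim}
p\,\bbE\log f(\xi)\ \ge\ \log\bbE\big[f(\zeta)^p\big].
\end{equation}
All logarithms below are integrable, because $\log f(0)\le\log f\le f$.

\medskip
\noindent\emph{One variable.}
By homogeneity we may take $f(x)=1+t(x-1)$ with $t\in[0,1)$. For the coin,
\[
\Big(\bbE\sqrt{f(\zeta_1)}\Big)^2=\frac{1+\sqrt{1-\gep^2t^2}}{2}\le 1-\frac{\gep^2t^2}{4}\le e^{-\gep^2t^2/4}.
\]
For the environment, let $y>-1$ and $s\in[0,1]$. The number $1+sty$ lies between $1$ and $1+sy$, so
\[
ty-\log(1+ty)=t^2y^2\int_0^1\frac{s\dd s}{1+sty}
\le t^2y^2\int_0^1\Big(s+\frac{s}{1+sy}\Big)\dd s
=t^2\Big(\frac{y^2}2+y-\log(1+y)\Big).
\]
Take $y=\xi_1-1$ and average, using $\bbE\log\xi_1=-\gl(\gb)$. This gives
\[
\bbE\log f(\xi_1)\ge-t^2\big(\sigma^2/2+\gl(\gb)\big)=-\gep^2t^2/4,
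\]
which proves \eqref{claim} for $N=1$.

\medskip
\noindent\emph{Induction step.}
Fixing some of the variables at non-negative values leaves $f$ admissible in the others. Write $\zeta'=(\zeta_1,\dots,\zeta_{N-1})$, and let a subscript on $\bbE$ indicate the variables being averaged. Then
\begin{equation*}
p\,\bbE\log f(\xi)
\ge\bbE_{\xi_N}\log\bbE_{\zeta'}\big[e^{p\log f(\zeta',\xi_N)}\big]
\ge\log\bbE_{\zeta'}\big[e^{p\,\bbE_{\xi_N}\log f(\zeta',\xi_N)}\big]
\ge\log\bbE\big[f(\zeta)^p\big].
\end{equation*}
The first inequality is the induction hypothesis with $\xi_N$ fixed. The second is Jensen's inequality for the convex functional $V\mapsto\log\bbE_{\zeta'}[e^V]$. The third is the one-variable case with $\zeta'$ fixed.
\qed

\subsection{Proof of Lemma \ref{transience}}\label{fourier}

We use a Fourier computation of Chung--Fuchs type. Let $\widehat K(z):=\sum_{n\ge 1}K(n)z^n$. For $|z|<1$ one has $\sum_{n\ge0}\bP(n\in\tau)z^n=1/(1-\widehat K(z))$. For $0<r<1$ and $0<|t|\le\pi$,
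\[
|1-\widehat K(re^{it})|\ge\sum_{n\ge1}K(n)(1-r^n\cos nt)\ge\sum_{n:\ \pi/2\le n|t|\le3\pi/2}K(n)=:g(t).
\]
Parseval's identity and the limit $r\to1$ thus give $1+\chi\le\frac1{2\pi}\int_{-\pi}^{\pi}g(t)^{-2}\dd t$. The sum defining $g$ is never empty, so $g$ is bounded below outside any neighborhood of $0$. Near $0$ we have $g(t)\ge c|t|^\alpha L(1/|t|)$, because $L(ax)/L(x)\to1$ as $x\to\infty$ uniformly for $a$ in compact subsets of $(0,\infty)$ \cite[Theorem 1.2.1]{BGT}. Setting $x=1/|t|$, we find that $\chi$ is finite as soon as $x^{2\alpha-2}L(x)^{-2}$ is integrable at infinity. This holds in both cases of Theorem \ref{main}.
\qed

\subsection{A complement: the whole $L^2$ region}\label{ltwo}

For recurrent $\tau$, the explicit range of $\gb$ in \cite{Lac} is given by $\gl(2\gb)-2\gl(\gb)<-\log q$, where $q$ is the probability that two independent copies of $\tau$ share a positive point. As $\chi=q/(1-q)$, this condition reads $\sigma^2\chi<1$. To reach it, we multiply the environment by coin tosses instead of replacing it.

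\begin{proposition}
If $\tau$ is recurrent, $\chi<\infty$ and $\sigma^2\chi<1$, there is $\theta\in(0,1)$ such that
\[
\tf^q(\gb,u-\gl(\gb))\ge\theta^{-1}\tf(\theta u)\qquad\text{for all }u\in\R .
\]
In particular, under the assumption of Theorem \ref{main}, $h_c(\gb)=h_c^a(\gb)$ and \eqref{exponent} hold for every such $\gb$.
\end{proposition}

\begin{proof}
Now let the $\zeta_n$ be i.i.d.\ copies of $\xi_1(1+\gd S)$, where $S$ is an independent fair sign. Choose $\gd\in(0,1)$ so small that $\chi\,\mathrm{Var}(\zeta_1)<1$. As in \eqref{second}, $\bbE[f_0(\zeta)^2]$ is then bounded in $N$.

We check \eqref{claim} in one variable for small $p\in(0,1)$. Let $t\in[0,1)$ and $Y:=1+t(\xi_1-1)$, so that $1+t(\zeta_1-1)$ has the law of $Y+\gd St\xi_1$. The binomial series gives $\bbE[(1+Sz)^p]\le1-\frac12p(1-p)z^2$ for $|z|\le1$. Since $t\xi_1\le Y\le1\vee\xi_1$, it follows that
\[
\bbE\big[(Y+\gd St\xi_1)^p\big]\le\bbE[Y^p]-\tfrac12p(1-p)\gd^2t^2\,\bbE\big[(1\wedge\xi_1)^2\big].
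\]
By Taylor's formula, $Y^p\le1+p\log Y+\frac12p^2(1\vee Y)(\log Y)^2$. Furthermore
\[
(1\vee Y)(\log Y)^2\le t^2\big[(\xi_1-1)^2+(\log\xi_1)^2\big],
\]
because $\sqrt Y\log Y\le Y-1$ when $\xi_1\ge1$, and $t\log\xi_1\le\log Y\le0$ when $\xi_1<1$. Using $\log v\le v-1$, we obtain
\[
\log\bbE\big[(Y+\gd St\xi_1)^p\big]\le p\,\bbE\log Y+\frac{pt^2}2\Big(p\big(\sigma^2+\gb^2+\gl(\gb)^2\big)-(1-p)\gd^2\,\bbE\big[(1\wedge\xi_1)^2\big]\Big).
\]
The last bracket does not depend on $t$ and is negative for small $p$. Fix such a $p$. The induction step of Section \ref{tensor} uses neither the value of $p$ nor the particular law of $\zeta_1$, so \eqref{claim} holds for all $N$. Finally, with $\theta:=p/(2-p)$, the two H\"older inequalities in \eqref{holder} become
\[
Z_N^{\theta u}\le\bbE\big[f_u(\zeta)^{\theta}f_0(\zeta)^{1-\theta}\big]
\le\big(\bbE[f_u(\zeta)^p]\big)^{\theta/p}\big(\bbE[f_0(\zeta)^2]\big)^{(1-\theta)/2}.
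\]
Therefore $\bbE\log f_u(\xi)\ge\theta^{-1}\log Z_N^{\theta u}-C$, with $C$ independent of $N$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\end{document}
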